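# Bounds on triple gauge vertices at one-loop level in general Higgs sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop deviations of the $\gamma WW$ and $ZWW$ vertices from the standard model are obtained for any scalar sector in which only doublets and singlets have vacuum values, with arbitrary mixing and CP violation. For scalar masses not below $m_W$, we prove that the three gauge-independent anomalous couplings are bounded uniformly in the masses and in the energy, thresholds included. For $N$ doublets in the alignment limit, $|\Delta\kappa_V-\Delta g_1^V|\le (N-1)g^2/16\pi^2$. Below the charged-pair threshold the optimal range for the photon is $[-g^2/512,\ g^2/48\pi^2]$ per extra doublet. The logarithmic growth with heavy masses found earlier in the two-doublet model survives only in the normalization of the $ZWW$ vertex.

## 1 Introduction

Additional Higgs bosons modify the triple gauge vertices (TGV) at one loop. If their masses are split by electroweak symmetry breaking, the modification need not vanish when they are heavy. It is then natural to ask how large it can be.

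Malinský and Hořejší [1] computed the deviations from the standard model (SM) in the CP-conserving two-Higgs-doublet model (THDM), and applied them to $e^+e^-\to W^+W^-$ in [2]. Their result is a sum of Passarino–Veltman functions, whose mass dependence they studied numerically. They found values near $10^{-3}$ and a logarithmic growth with the heavy masses.

The static moments of the $W$ were known earlier, in the SM [3] and in the THDM [4]. Feynman-parameter forms of the individual triangles appear in [5–7]. Ref. [6] searches numerically for the largest supersymmetric effects at fixed energies, and [7] observes that strongly split scalars give effects of order $g^2/96\pi^2$. Heavy-mass and high-energy limits are treated in [8], and CP-odd form factors in [9,10]. To our knowledge, none of this work gives an inequality valid for all spectra and energies.

Here we prove such inequalities for a class of models much larger than the THDM. Thresholds are handled by rotating one Feynman parameter into the complex plane. Mixing is handled by a matrix estimate on the rotated contour, which keeps the CP-even bounds linear in the number of multiplets. Below threshold we also determine optimal constants.

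Section 2 describes the models and Section 3 the form factors. Section 4 evaluates the graphs and checks the result. The bounds are given in Section 5. The THDM couplings and the estimates of the loop integrals are collected in the appendices.

## 2 Basic structure of the models

### 2.1 The Higgs potential and spectrum

We allow any set of colourless scalar multiplets and any renormalizable potential. We assume only that the vacuum conserves electric charge, and that the fields with vacuum values are $Y=\frac12$ doublets and neutral singlets.

In the Higgs basis a single doublet,
$$\Phi_1=\big(G^+,\ (v+h_0+iG^0)/\sqrt2\big),$$
breaks the symmetry. Its components span a gauge-invariant subspace $\mathcal D$ of field space. We use the Feynman gauge, in which $G^\pm$ and $G^0$ have masses $m_W$ and $m_Z$.

In terms of the physical neutral scalars $S$,
$$h_0=\sum_S e_S S,\qquad \sum_S e_S^2=1,\qquad \epsilon^2\equiv1-e_h^2 .$$
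Here $h$ is the observed Higgs boson, and the reference SM has the same Higgs mass. The alignment limit is $\epsilon=0$.

### 2.2 Interactions with vector bosons

On the real scalar fields the generators are Hermitian and antisymmetric. We write $D_\mu=\partial_\mu+i\mathcal A_\mu$ with
$$\mathcal A=\frac g{\sqrt2}(W^+T^++W^-T^-)+\sum_{V=\gamma,Z}c_V\,V X_V,$$
$$c_\gamma=gs_W,\quad c_Z=gc_W,\quad X_\gamma=Q,\quad X_Z=(T^3-s_W^2Q)/c_W^2 .$$
The indices $i,j,k$ label orthonormal states of definite mass and charge, with antiparticles counted separately. A scalar triangle carries the weight
$$\Omega^V_{ijk}=(X_V)_{ij}\,T^+_{jk}\,T^-_{ki}=(\Omega^V_{jik})^* .$$

The vertices with one scalar and two vectors are
$$\mathcal L=h_0\Big(gm_WW^+W^-+\frac{gm_Z}{2c_W}ZZ\Big)+m_W\sum_Vc_Vb_V\,V(W^+G^-+W^-G^+),$$
where $b_\gamma=1$ and $b_Z=-s_W^2/c_W^2$. On the charged member of a doublet, $X_V$ takes the value $X_V^+=(1+b_V)/2$.

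The size of the extra sector will be measured by
$$\mathcal W_V=\sum_Q\|X_V\|_Q\ \mathrm{Tr}_Q(T^+T^-). \tag{1}$$
The operator norm and the trace refer to the states of charge $Q$ orthogonal to $\mathcal D$. Thus $\mathcal W_V$ depends only on gauge quantum numbers. For $N$ doublets and any number of neutral singlets, $\mathcal W_\gamma=\mathcal W_Z=N-1$, because $X_Z^++1/(2c_W^2)=1$.

### 2.3 Interactions with fermions

Fermion loops are the same as in the SM and cancel in all differences. Yukawa couplings of the electron are neglected.

## 3 Structure of triple gauge vertices

Consider $V_\sigma(q)\to W^+_\mu(p_1)W^-_\nu(p_2)$ with on-shell $W$ bosons and a conserved current, so that $p_{1\mu}$, $p_{2\nu}$ and $q_\sigma$ can be dropped. Put
$$p=p_1-p_2,\qquad s=q^2,\qquad w=m_W^2,\qquad \hat g^2=\frac{g^2}{16\pi^2}\simeq2.7\times10^{-3}.$$

### 3.1 Tree-level vertices

The vertex is $ic_V\Gamma_{\sigma\mu\nu}$. At tree level $\Gamma$ equals
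$$T_{\sigma\mu\nu}=p_\sigma g_{\mu\nu}+2(q_\mu g_{\sigma\nu}-q_\nu g_{\sigma\mu}).$$

### 3.2 Vertices at one-loop order

Bosonic loops produce no Levi-Civita tensor, so
$$\Gamma=f_1p_\sigma g_{\mu\nu}-\frac{f_2}{w}p_\sigma q_\mu q_\nu+f_3(q_\mu g_{\sigma\nu}-q_\nu g_{\sigma\mu})+if_4(q_\mu g_{\sigma\nu}+q_\nu g_{\sigma\mu}).$$
The usual couplings [11] are defined by $f_1=g_1+s\lambda/2w$, $f_2=\lambda$, $f_3=g_1+\kappa+\lambda$ and $f_4=g_4$. The sign of $g_4$ depends on which $W$ is listed first.

Let $\Delta$ denote the difference from the SM. Our main objects are
$$\hat\kappa_V\equiv\Delta(\kappa_V-g_1^V)=\Delta\Big[f_3-2f_1+\Big(\frac sw-1\Big)f_2\Big],\qquad \lambda_V\equiv\Delta f_2,\qquad g_4^V\equiv\Delta f_4 . \tag{2}$$
Together with the normalization $\Delta f_1^V$ they determine $\Delta\Gamma$.

The quantities (2) are independent of the gauge and of the renormalization scheme. Indeed, no physical scalar enters the boxes or the electron vertices of $e^+e^-\to W^+W^-$. The difference of the one-loop amplitudes therefore consists of $\Delta\Gamma$, self-energies and counterterms. The last two only rescale neutrino exchange and $T_{\sigma\mu\nu}$, and (2) vanishes on multiples of $T_{\sigma\mu\nu}$. Neutrino exchange is identified by its pole, and the two electron chiralities separate $\gamma$ from $Z$. Hence (2) can be read off from S-matrix elements.

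## 4 Deviations of the one-loop vertices from the SM

In a triangle $(i,j;k)$, the boson $V$ couples to the lines $i$ and $j$, and the $W^+$ is emitted between $i$ and $k$. The squared masses of $i,j,k$ are $a,b,c$, and their Feynman parameters are $x,y,z=1-x-y$. Write $\int$ for $\int dx\,dy$ over the simplex, and let
$$D=xa+yb+zc-xys-z(1-z)w-i0 .$$
We need four functions of $(a,b;c)$:
$$K=\int\Big[(1-3z)\ln D+2(s-w)\frac{xyz}D\Big],\qquad L=w\int\frac{xyz}D,$$
$$M=\int(x-y)\ln D,\qquad J=w\int\frac xD .$$
Under $a\leftrightarrow b$, the functions $K$ and $L$ are even and $M$ is odd.

Bubbles with a $VVSS$ vertex are proportional to $p_{1\mu}$, $p_{2\nu}$ or $q_\sigma$, and drop out. Only triangles remain.

### 4.1 Scalar triangles

Let $\ell$ be the momentum of line $k$. After the shift $\ell=l-xp_1+yp_2$, the three vertices give
$$(2l+zp)_\sigma\,(2l+2yq)_\mu\,(2l-2xq)_\nu .$$
The two orientations of the loop are equal, which cancels the factor $\frac12$ for real fields. With $C_{UV}=1/\varepsilon-\gamma_E+\ln4\pi\mu^2$ in $4-2\varepsilon$ dimensions, the $l$ integration gives
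$$\Gamma=\hat g^2\sum_{ijk}\Omega^V_{ijk}\int\Big\{(C_{UV}-\ln D)\big[zp_\sigma g_{\mu\nu}+2yq_\mu g_{\sigma\nu}-2xq_\nu g_{\sigma\mu}\big]+\frac{2xyz}Dp_\sigma q_\mu q_\nu\Big\}. \tag{3}$$
A given triangle thus contributes $-\hat g^2\Omega K$ to $\hat\kappa_V$, $-2\hat g^2\Omega L$ to $\lambda_V$, and $-i\hat g^2\Omega M$ to $g_4^V$.

### 4.2 Triangles with vector lines

Four graphs contribute for each $S$; the last two occur only for $V=Z$. Each equals $\hat g^2e_S^2\int(\text{numerator})/D$. The table gives the numerator of one orientation, from the rules in Appendix A. Its last two columns give the numerators of $f_1$ and $f_3$, including the mirror graph in cases (b)–(d).

| | lines | numerator | $f_1$ | $f_3$ |
|---|---|---|---|---|
| (a) | $(W,W;S)$ | $w[zp_\sigma g_{\mu\nu}+(2-y)q_\mu g_{\sigma\nu}-(2-x)q_\nu g_{\sigma\mu}]$ | $wz$ | $w(2-x)$ |
| (b) | $(W,G^\pm;S)$ | $-wb_Vx\,q_\nu g_{\sigma\mu}$ | $0$ | $wb_Vx$ |
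| (c) | $(Z,S;W)$ | $m_Z^2[(1-\frac z2)p_\sigma g_{\mu\nu}+2yq_\mu g_{\sigma\nu}-(2-x)q_\nu g_{\sigma\mu}]$ | $m_Z^2(2-z)$ | $m_Z^2(2+2y-x)$ |
| (d) | $(Z,S;G^\pm)$ | $m_Z^2b_Zx\,q_\nu g_{\sigma\mu}$ | $0$ | $-m_Z^2b_Zx$ |

The graphs $(S,S';W)$ sum to zero, since the $ZSS'$ coupling is antisymmetric and the rest is symmetric. Graph (d) is not among the expressions listed in Section 4.5 of [1].

These graphs do not contribute to $f_2$ or $f_4$. Their contribution to $f_3-2f_1$ is
$$\hat g^2e_S^2\,(3+b_V)\big[J(W,W;S)-\delta_{VZ}\,c_W^{-2}J(Z,S;W)\big]. \tag{4}$$

### 4.3 Renormalization and cancellation of UV divergences

As in [1], the counterterm is $\delta Z_WT_{\sigma\mu\nu}$, with $\delta Z_W$ fixed by the residue of the $W$ pole. Up to terms common to both models,
$$\delta Z_W=-\hat g^2\int_0^1dz\,z(1-z)\Big\{\frac12\sum_{ik}|T^-_{ki}|^2\big[C_{UV}-\ln D_0(i,k)\big]+\sum_S\frac{w\,e_S^2}{D_0(W,S)}\Big\},$$
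where $D_0(i,k)=(1-z)m_i^2+zm_k^2-z(1-z)w$.

This is minus the unrenormalized $f_1^\gamma$ at $s=0$. To see it, note that $\Omega^\gamma_{iik}=Q_i|T^-_{ki}|^2$. Charge conjugation $(i,k)\to(\bar k,\bar i)$ turns $Q_i$ into $1-Q_i$, so $Q_i$ may be replaced by $\frac12$. Hence the renormalized normalization is
$$\Delta f_1^V=\Delta\big[f_1^V(s)-f_1^\gamma(0)\big]_{\rm unren}. \tag{5}$$

Antisymmetry of the generators gives
$$\sum\Omega^V=\tfrac12\mathrm{Tr}\big(X_V[T^+,T^-]\big)=\mathrm{Tr}\,(T^3)^2$$
for both $V$. The divergence of (3) is therefore $\frac16\hat g^2C_{UV}\mathrm{Tr}(T^3)^2\,T_{\sigma\mu\nu}$, and the counterterm removes it.

### 4.4 The anomalous couplings

Since $\mathcal D$ is gauge invariant, the only weights that involve both Goldstone and physical scalars are
$$\Omega_{G^+G^+S}=\tfrac12X_V^+e_S^2,\qquad \Omega_{G^0SG^-}=\Omega_{SG^0G^-}=\frac{\delta_{VZ}\,e_S^2}{4c_W^2},\qquad \Omega_{SS'G^-}=\tfrac12e_Se_{S'}(X_V)_{SS'} .$$
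The last is imaginary and contributes only to $g_4$. Let $\sum'$ run over triples of physical scalars. Subtracting the SM, we obtain
$$\hat\kappa_V=\hat g^2\Big\{-{\sum}'\Omega^V_{ijk}K(i,j;k)+\sum_Se_S^2\big[U^V(S)-U^V(h)\big]\Big\}, \tag{6}$$
$$\lambda_V=-\hat g^2\Big\{2{\sum}'\Omega^V_{ijk}L(i,j;k)+\sum_Se_S^2\big[\Lambda^V(S)-\Lambda^V(h)\big]\Big\}, \tag{7}$$
$$g_4^V=\hat g^2\sum\mathrm{Im}\,\Omega^V_{ijk}\,M(i,j;k), \tag{8}$$
where
$$U^V(S)=\big[(3+b_V)J-\tfrac12X_V^+K\big](W,W;S)-\frac{\delta_{VZ}}{c_W^2}\big[(3+b_Z)J+\tfrac12K\big](Z,S;W),$$
$$\Lambda^V(S)=X_V^+L(W,W;S)+\frac{\delta_{VZ}}{c_W^2}L(Z,S;W).$$

### 4.5 Checks

1. At $s=0$, with $R=m_h^2/w$, the SM Higgs term of $\kappa_\gamma+\lambda_\gamma$ is
$$\frac{g^2}{32\pi^2}\int_0^1du\,\frac{2u^4-(2+R)u^3+(4+R)u^2}{u^2+R(1-u)},$$
which is the known result [3].

2. For $\theta_W=0$ and $s=w$, the $SU(2)$ and Bose symmetries require $U^Z=0$. In this case $D$ is totally symmetric in the three lines. Then $J(W,W;S)=J(W,S;W)$ and $K(W,W;S)=-2K(W,S;W)$, and $U^Z$ does vanish.

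3. For heavy and nearly degenerate scalars, $K\simeq(a+b-2c)/24c$. The aligned THDM then gives $\hat\kappa_Z=-\tan^2\theta_W\,\hat\kappa_\gamma$, the relation implied by dimension-six operators [12].

4. In the background-field Feynman gauge [13], the $f_3$ column of the table becomes $2w$, $w(b_V-1)x$, $m_Z^2(2+2y)$ and $-m_Z^2(1+b_Z)x$. The $f_1$ entry of (c) becomes $2m_Z^2$, and a graph $(G^0,S;W)$ adds $-m_Z^2z$. The totals are unchanged.

## 5 Size of the finite parts

### 5.1 Bounds at all energies

**Theorem 1.** *Let all physical scalars have masses at least $m_W$. For every real $s$ and any mixing,*
$$|\hat\kappa_V|\le\hat g^2\,(\mathcal W_V+C_V\epsilon^2),\qquad |\lambda_V|\le0.15\,\hat g^2\,(\mathcal W_V+2\epsilon^2),$$
$$g_4^\gamma=0,\qquad |g_4^Z|\le\frac\pi6\,\hat g^2\,(\mathrm{Tr}X_Z^2)^{1/2}\,\mathrm{Tr}(T^+T^-).$$
*For $c_W^2=0.777$ one may take $C_\gamma=16$ and $C_Z=28$.*

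*Proof.* Fix a physical state $k$, and let $\beta$ be the projection of $T^+k$ onto the physical states. It has charge $Q=Q_k+1$ and is orthogonal to $\mathcal D$. The terms of $\sum'$ with this $k$ are
$$\sum_{ij}\bar\beta_i(X_V)_{ij}\beta_j\,K(i,j;k).$$
The compression of $X_V$ to the physical states of charge $Q$ has norm $\|X_V\|_Q$, because $X_Vh_0\propto G^0$. By Lemma 1 of Appendix B, the sum is at most $\|X_V\|_Q|\beta|^2$ in modulus. Summing over $k$ gives $|\sum'\Omega K|\le\mathcal W_V$. In the same way $|\sum'\Omega L|\le0.073\,\mathcal W_V$.

The second term of (6) is at most $2\epsilon^2\sup|U^V|$. Lemmas 2 and 3 give $|K|<0.77$, $|J(W,W;S)|<1.85$ and $|J(Z,S;W)|<2.35$. Hence $|U^\gamma|<8$ and $|U^Z|<14$. Likewise $|\Lambda^V|<0.13$, which proves the bound on $\lambda_V$.

The weights $\Omega^\gamma$ are real, so $g_4^\gamma=0$. For $g_4^Z$, use Lemma 4 together with
$$\sum_{ij}|(X_Z)_{ij}||T^+_{ik}||T^+_{jk}|\le(\mathrm{Tr}X_Z^2)^{1/2}\,|T^+k|^2 .\qquad\square$$

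Some condition on the masses is necessary. For $a=b=w$ and $s=4w$, the function $K$ has a Coulomb singularity as $c\to0$. In the THDM the condition can be relaxed to admit light neutral scalars, and the constant can be improved.

**Theorem 2.** *In the aligned THDM, let $m_\pm$ be the charged mass and $m_2,m_3$ the extra neutral masses. Suppose that $m_i^2+m_\pm^2>w$ for $i=2,3$. Then for every real $s$ and $V=\gamma,Z$,*
$$|\hat\kappa_V|\le\frac{4\hat g^2}{3\sqrt3}\ \max_{i=2,3}\frac{|m_i^2-m_\pm^2|+w}{m_i^2+m_\pm^2-w}.$$

*Proof.* By Appendix A,
$$\hat\kappa_\gamma=-\frac{\hat g^2}2\big[K(\pm,\pm;2)+K(\pm,\pm;3)\big],\qquad \hat\kappa_Z=X_Z^+\hat\kappa_\gamma-\frac{\hat g^2}{2c_W^2}K(2,3;\pm). \tag{9}$$
In each case the weights are positive and sum to one. Apply Lemma 2. $\square$

For masses above $m_W$ this gives $|\hat\kappa_V|<2.1\times10^{-3}$. It also shows that the decoupling of a nearly degenerate doublet is uniform in $s$, through the production thresholds.

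### 5.2 Optimal bounds below threshold

**Theorem 3.** *Consider $N$ doublets and any number of neutral singlets, with $\epsilon=0$ and all masses at least $m_W$. Let $m_\pm$ be the lightest charged mass. For $s\le4m_\pm^2$,*
$$-(N-1)\frac{g^2}{512}\ \le\ \hat\kappa_\gamma\ \le\ (N-1)\frac{g^2}{48\pi^2}.$$
*In the THDM, for $s\le(m_2+m_3)^2$, one also has*
$$-\frac{g^2}{1024c_W^2}\ \le\ \hat\kappa_Z-X_Z^+\hat\kappa_\gamma\ \le\ \frac{g^2}{96\pi^2c_W^2}.$$
*None of the four constants can be improved.*

*Proof.* The photon weights in $\sum'$ are non-negative and sum to $N-1$. Lemma 5 states that $-\frac13\le K\le\frac{\pi^2}{32}$ below threshold. With (6) and (9) this gives the inequalities.

For optimality, take $N-1$ identical inert doublets. Their masses $m_\pm,m_2,m_3$ can be chosen freely by means of the quartic couplings. By Lemma 5, the limit $m_2=m_3\to\infty$ at fixed $s$ saturates the upper bound on $\hat\kappa_\gamma$. The limit $m_\pm\to\infty$ with $s=4m_\pm^2$ saturates the lower one. Exchanging the roles of the charged and neutral masses saturates the other two bounds. $\square$

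For the THDM the photon range is $-8.3\times10^{-4}\le\hat\kappa_\gamma\le9.0\times10^{-4}$. The end points are limits of large mass ratios, so perturbativity constraints on the potential can narrow this range further.

Theorem 3 also shows that, for $\epsilon=0$, the all-energy bound on $\hat\kappa_\gamma$ in Theorem 1 is within a factor of three of the best possible, for every $N$. The linear growth with $N$ is attained for the $Z$ as well. For $m_\pm\to\infty$ at fixed $s$, each inert doublet contributes $\hat g^2(1+2s_W^2)/12c_W^2$ to $\hat\kappa_Z$.

### 5.3 The logarithmic growth

Only the normalization (5) can now be unbounded. It depends on the scheme, and we keep that of [1]. Let $\mathsf L(\dots)$ be the logarithm of the largest squared mass among its arguments, in units of $w$.

**Theorem 4.** *Fix $s$ and $m_h$, and let all masses be at least $m_W$. In each model of Section 2, $\Delta f_1^\gamma$ is bounded uniformly in the masses and mixings. In the general THDM,*
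$$\Delta f_1^Z=-\frac{\hat g^2}{24c_W^2}\sum_{\rm cyc}\Big[2e_k^2\,\mathsf L(i,j,\pm)-(1-e_k^2)\,\mathsf L(k,\pm)+e_k^2\,\mathsf L(k)\Big]+O(\hat g^2),$$
*where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The remainder is again uniform.*

*Proof.* The graphs of Section 4.2 are bounded by Lemma 3. By Lemma 6, a scalar triangle contributes $-\frac16\hat g^2\Omega\,\mathsf L(i,j,k)$ to the finite part of $f_1$, up to a bounded term. For the photon these logarithms cancel in (5). For the $Z$, insert the weights of Section 4.4 and Appendix A, and use $X_Z^+-1=-1/2c_W^2$. $\square$

If a single neutral scalar becomes heavy, then $\Delta f_1^Z\simeq-(\hat g^2/24c_W^2)\ln m_3^2$ for any mixing. If only $H^\pm$ becomes heavy, there is no logarithm.

The growth with $m_A$ displayed in [1] refers to unrenormalized $\gamma WW$ coefficients, and the counterterm cancels it exactly. In the $ZWW$ vertex a logarithm remains, but it is common to $g_1^Z$ and $\kappa_Z$.

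## 6 Conclusion

Equations (5)–(8) give the one-loop TGV deviations for every scalar sector in which only doublets and singlets have vacuum values. For masses not below $m_W$, the gauge-independent anomalous couplings are bounded at all energies in terms of the gauge quantum numbers and the misalignment $\epsilon^2$. In the aligned THDM, the order of magnitude $10^{-3}$ observed in [1] is thus a proven upper limit on these couplings, with optimal constants below threshold.

The all-energy constants are not optimal, and $C_\gamma$ and $C_Z$ in particular are generous. The bound on $g_4^Z$ grows as $N^{3/2}$, and we do not claim that this rate is attained. All statements concern one-loop form factors. Relative corrections to a cross-section can be larger where the tree amplitude is suppressed, as in the polarized channel studied in [2].

## Appendix A. Couplings

**Feynman rules.** A scalar line $j\to i$ with momenta $k\to k'$ has the vertex $-i\mathcal A^\rho_{ij}(k+k')_\rho$. For the Goldstone couplings, $\mathcal A_{G^+S}=-\mathcal A_{SG^-}=\frac g2e_SW^+$.

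A vector line $(k,\beta)\to(k',\alpha)$, with $r=k'-k$, has the vertex
$$i\mathcal A^\rho\big[(k+k')_\rho g_{\alpha\beta}+(r-k)_\alpha g_{\rho\beta}-(r+k')_\beta g_{\rho\alpha}\big].$$
Here $\mathcal A=c_VV$ for $W^+\to W^+$, and $\mathcal A=gc_WW^-$ for $Z\to W^-$.

**THDM weights.** Write the second Higgs-basis doublet as $(H^+,(R+iI)/\sqrt2)$. The mass eigenstates are $S_i=e_ih_0+r_iR+r'_iI$, with $e=r\times r'$ and $S_1=h$. Then
$$T^3_{ij}=-\tfrac i2\varepsilon_{ijk}e_k,\qquad T^+_{H^+j}=-T^+_{jH^-}=(r_j+ir'_j)/\sqrt2 .$$
For cyclic $(i,j,k)$ this gives
$$\Omega^V_{H^+H^+k}=\tfrac12X_V^+(1-e_k^2),\qquad \Omega^Z_{ijH^-}=\frac{e_k^2+ie_1e_2e_3}{4c_W^2},\qquad \Omega^Z_{ijG^-}=-\frac{ie_1e_2e_3}{4c_W^2}.$$
The model of [1] has $e=(-\sin(\alpha-\beta),\cos(\alpha-\beta),0)$. Equation (9) is the case $e=(1,0,0)$.

Equation (8) becomes
$$g_4^Z=\frac{\hat g^2e_1e_2e_3}{2c_W^2}\sum_{\rm cyc}\big[M(i,j;\pm)-M(i,j;W)\big],$$
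with the factor $e_1e_2e_3$ known from [10]. By Lemma 4, $|g_4^Z|\le\pi\hat g^2\epsilon^2/4c_W^2$ for all masses and energies.

## Appendix B. Estimates of the loop integrals

Put $x=ut$, $y=u(1-t)$, $\tau=t(1-t)$ and $a_t=ta+(1-t)b$. Then $dx\,dy=u\,du\,dt$ and
$$D=ua_t+(1-u)c-u(1-u)w-u^2\tau s .$$
Since $u(1-3z)=-\partial_u[u^2(1-u)]$, an integration by parts gives
$$K=\int_0^1dt\int_0^1du\,u^2(1-u)\frac FD,\qquad F=a_t-c-w+2uw(1-\tau). \tag{10}$$
The energy has cancelled from the numerator.

With $\rho=u/(1-u)$ we have $D=E/(1+\rho)^2$, where
$$E=c+B\rho+A\rho^2,\qquad B=a_t+c-w,\qquad A=a_t-\tau s .$$
The $i0$ prescription makes the $\rho$ contour pass above any pole on the positive axis. On a ray $\rho=re^{i\theta}$ we shall use
$$\int_0^\infty\frac{r\,dr}{|1+\rho|^3}=\frac1{1+\cos\theta},\qquad \int_0^\infty\frac{r^3dr}{|1+\rho|^5}=\frac{2+\cos\theta}{3(1+\cos\theta)^2}.$$
In every rotation below the integrand is $O(\rho^{-2})$ at infinity.

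**Lemma 1.** *Let $a_i,c\ge w$. For any matrix $X$, any vectors $\beta,\beta'$ and any real $s$,*
$$\Big|\sum_{ij}\bar\beta'_iX_{ij}\beta_j\,K(a_i,a_j;c)\Big|\le\Big(\frac16+2(\sqrt2-1)\Big)\|X\||\beta'||\beta|\le\|X\||\beta'||\beta| .$$
*The same holds for $L$ with the constant $0.073$.*

*Proof.* Write $D=u(a_t-\zeta)$, where $\zeta=w+u\chi-c/\rho$ and $\chi=\tau s-w$. Then $F=(a_t-\zeta)+\tilde F$, with
$$\tilde F=u\chi-\frac{c-2u^2w(1-\tau)}u .$$
Neither $\zeta$ nor $\tilde F$ depends on $a$ or $b$. Equation (10) and the definition of $L$ become
$$K=\frac16+\int dt\int\frac{\rho\,d\rho}{(1+\rho)^4}\frac{\tilde F}{a_t-\zeta},\qquad L=w\int dt\,\tau\int\frac{\rho^2d\rho}{(1+\rho)^5}\frac1{a_t-\zeta}.$$

We first claim that
$$\Big|\sum_{ij}\frac{\bar\beta'_iX_{ij}\beta_j}{ta_i+(1-t)a_j-\zeta}\Big|\le\frac{\|X\||\beta'||\beta|}d,$$
where $d=\mathrm{Im}\,\zeta$ if $\mathrm{Im}\,\zeta>0$, and $d=w-\zeta$ if $\zeta<w$. In the first case insert $1/(a_t-\zeta)=i\int_0^\infty d\xi\,e^{-i\xi(a_t-\zeta)}$. The exponential factorizes into unitary diagonal matrices on the two sides of $X$, times a number of modulus $e^{-\xi d}$. In the second case use $e^{-\xi(a_t-\zeta)}$, which factorizes into contractions in the same way. This factorization is a standard device for double operator integrals [14].

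If $\chi\le0$, stay on the real axis. There $d=u|\chi|+c/\rho$, and $|\tilde F|\le u|\chi|+c/u\le(1+\rho)d$. The $\rho$ integral in $K$ is at most $\frac12$.

If $\chi>0$, then $\mathrm{Im}\,\zeta>0$ in the upper half plane, and we rotate to $\theta=\pi/4$. On this ray
$$d=\frac{\sin\theta}{|1+\rho|}\Big(|u|\chi+\frac c{|u|}\Big).$$
Moreover $\mathrm{Re}\,u^{-2}=\mathrm{Re}(1+1/\rho)^2\ge1$, which is the same as $|u|^4\le\mathrm{Re}\,u^2$. Since $w(1-\tau)\le c$, it follows that $|c-2u^2w(1-\tau)|\le c$. Hence $|\tilde F|/d\le|1+\rho|/\sin\theta$. The $\rho$ integral in $K$ is at most
$$\frac1{\sin\theta\,(1+\cos\theta)}=2(\sqrt2-1).$$

For $L$, use $d\ge w/\rho$ in the first case and $d\ge w\sin\theta/r$ in the second. The $\rho$ integral times $w$ is at most $\frac14$ or $0.438$, respectively, and $\int\tau\,dt=\frac16$. $\square$

**Lemma 2.** *If $a+c>w$ and $b+c>w$, then for all real $s$*
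$$|K|\le\frac4{3\sqrt3}\max_{a'=a,b}\frac{|a'-c|+w}{a'+c-w}.$$
*The maximum is at most $1$ when $a,b,c\ge w$.*

*Proof.* The inner integral in (10) is $\int d\rho\,\rho^2F/[(1+\rho)^3E]$. For $\mathrm{Re}\,\rho\ge0$ we have $|2u-1|\le1$, and so $|F|\le|a_t-c|+w$.

If $A\ge0$, then $E\ge B\rho$, and the integral is at most $\max|F|/2B$.

If $A<0$, then $\mathrm{Im}(E/\rho)<0$ in the upper half plane, and we may rotate. With $Y=c/r-|A|r$,
$$|E/\rho|^2\ge(B+Y\cos\theta)^2+Y^2\sin^2\theta\ge B^2\sin^2\theta .$$
The choice $\theta=\pi/3$ gives the factor $4/(3\sqrt3)$.

Finally, $(|a_t-c|+w)/B$ is a convex function of $t$ divided by a positive affine one. It is therefore largest at an end point. $\square$

**Lemma 3.** *For $a,b,c\ge w$ and real $s$, $|J|\le2+\frac12\ln2$. If $a=b$, then $|J|\le\frac12(3+\ln2)$. Also $|w\int z/D|\le\pi/2$.*

*Proof.* We have $J=w\int dt\,t\int d\rho\,\rho^2/[(1+\rho)^2E]$. Use the real axis if $A\ge0$ and the imaginary axis if $A<0$. In both cases $|1+\rho|^2\ge1+r^2$ and $|E|\ge r\sqrt{w^2+A^2r^2}$. This proves the last statement, and it gives
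$$|J|\le\int_0^1dt\,t\,H(|A|/w),\qquad H(\alpha)=\int_0^\infty\frac{r\,dr}{(1+r^2)\sqrt{1+\alpha^2r^2}} .$$
The function $H$ decreases, with $H(1)=1$ and $-\alpha H'\le1$. Hence $H\le1-\ln\alpha$ for $\alpha\le1$.

The set of $t$ where $|A|\le\alpha w$ has length at most $\sqrt{2\alpha}$. For $s\le4w$ this follows from $A\ge w(2t-1)^2$. For $s>4w$ it holds because $A$ is a quadratic in $t$ with leading coefficient $s$. By rearrangement,
$$|J|\le\int_0^1d\eta\,(1-\eta)\Big(1-\ln\frac{\eta^2}2\Big)=2+\tfrac12\ln2 .$$
If $a=b$, symmetry replaces the weights $t$ and $1-\eta$ by $\frac12$. $\square$

**Lemma 4.** *For all masses and all real $s$, $|M|\le\pi/6$.*

*Proof.* We have $M=\int du\,u^2\int dt\,(2t-1)\ln D$. At fixed $u$, the polynomial $D$ has at most two roots $\xi$ in $t$. After an integration by parts, each root contributes
$$\psi(\xi)=\int_0^1\frac{\tau\,dt}{t-\xi}.$$
This function is analytic off $[0,1]$, is continuous up to the cut, and vanishes at infinity.

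On the cut put $\xi=\frac12(1-\tanh\eta)$ and $\Sigma=\mathrm{sech}\,\eta$. Then $2\psi=\tanh\eta+\Sigma^2(\eta\pm i\pi/2)$. Using $|\eta|\Sigma\le|\tanh\eta|$,
$$4|\psi|^2\le(1-\Sigma^2)(1+\Sigma)^2+\frac{\pi^2}4\Sigma^4\le2(1-\Sigma^4)+\frac{\pi^2}4\Sigma^4\le\frac{\pi^2}4 .$$
By the maximum principle, $|\psi|\le\pi/4$ everywhere. Thus $|M|\le\frac13\cdot2\cdot\frac\pi4$. $\square$

**Lemma 5.** *For $a,b,c\ge w$ and $s\le s_0=(\sqrt a+\sqrt b)^2$, one has $-\frac13\le K\le\frac{\pi^2}{32}$. The lower limit is approached for $c\to\infty$, and the upper one for $a=b=s/4\to\infty$.*

*Proof.* The Cauchy–Schwarz inequality gives $\tau s\le\tau s_0\le a_t$. Hence $D\ge u(a_t-u\tau s)>0$ inside the integration region.

For the lower bound, use $w\le a_t$ and $\tau\le\frac14$ in
$$(1-u)F+D=a_t-w(1-u)(1-u+2u\tau)-u^2\tau s\ \ge\ \tfrac32a_t\,u(1-u).$$
Thus $F/D\ge-1/(1-u)$, and (10) gives $K\ge-\frac13$.

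For the upper bound, $F\le a_t$ implies
$$K\le\int dt\,du\,\frac{u(1-u)}{1-u\,\tau s_0/a_t}.$$
For $0<\xi<1$, the set where $\tau s_0/a_t>\xi$ is an interval of length
$$\sqrt{(1-\xi)\big[1-\xi(\sqrt a-\sqrt b)^2/s_0\big]}.$$
This is largest for $a=b$, where $\tau s_0/a_t=4\tau$. With $u=\sin^2\vartheta$ we find
$$K\le\int_0^1du\int_0^1dr\,\frac{u(1-u)}{1-u+ur^2}=\frac12\int_0^{\pi/2}\vartheta\sin^22\vartheta\,d\vartheta=\frac{\pi^2}{32}.$$
In the two stated limits, $F/D$ tends pointwise to the respective bound, and dominated convergence applies. $\square$

**Lemma 6.** *At fixed $s$, $\int z\ln D=\frac16\ln\max(a,b,c)+O(1)$, uniformly for $a,b,c\ge w$.*

*Proof.* Let $m^2=\max(a,b,c)$. Then $|D|/m^2\le2+|s|/w$, and the phase of $D$ is bounded.

At one vertex of the simplex $D=m^2$. Along each segment from this vertex to the opposite side, $D/m^2=(1-\xi/\xi_1)(1-\xi/\xi_2)$ with $0\le\xi\le1$, where a root may be infinite. The negative part of $\ln|1-\xi/\xi_n|$ is at most $\ln2$ if $|\xi_n|\ge2$. Otherwise it is at most the positive part of $\ln(2/|\xi-\xi_n|)$. Its integral is therefore bounded independently of $\xi_n$. Since $\int z=\frac16$, the claim follows. $\square$
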